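# Incompressible states in double quantum dots at large angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the incompressible (magic) states of $N$ Coulomb electrons in two vertically coupled quantum dots, in the lowest Landau level. The results hold at any fixed inter-dot distance $d$ for all sufficiently large angular momenta $M$, uniformly in the tunneling gap $\Delta_t$. In the parity sector of the fully symmetric state, the rule $M=N(N-1)/2+jN$ inferred from exact diagonalization is proved for $N=3,4,5$. For $N=6,7$ the rule fails, and the period is $N-1$. For every $N\ge 40000$ there are only finitely many magic values, whatever the spin, parity and tunneling. For three electrons we obtain the phase boundaries in the $(\Delta_t,d)$ plane in closed form. They include a second infinite sequence of incompressible states, not isospin polarized, which appears when $d$ exceeds twice the magnetic length. Four electrons have incompressible states even without tunneling.

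## I. Introduction

The interaction energy of a few electrons in a parabolic quantum dot (QD) under a strong magnetic field decreases irregularly with the total angular momentum $M$. In the lowest Landau level (LLL) it has exact plateaux, which mark finite-size analogs of the incompressible states (IS's) of the quantum Hall effect [1,2].

Barberán and Soto [3] examined these plateaux in a double quantum dot (DQD) by diagonalization for $N=3,5,6$. For $d$ of the order of the magnetic length $l_B$, they concluded that the magic values are

$$M=M_0+jN,\qquad M_0=N(N-1)/2. \tag{1}$$

They also concluded that sizeable tunneling is then necessary, and that the IS's are spin and isospin polarized apart from isolated low-$M$ exceptions. Imamura, Maksym and Aoki [4] had found additional sequences, using cusps of the total energy instead of plateaux.

The usual explanation of magic numbers is the symmetry of a rotating electron molecule [5–8]. It is known from that work that the cusps for six and seven electrons follow the symmetry of centered polygons, and that quantized vibrations reproduce the numerical spectra. Rotor, vibration and spin models have been used for quantum rings [9], and isospin models for bilayer Wigner crystals [10]. These treatments are approximate or numerical. Moreover, symmetry alone does not decide whether a plateau occurs, because vibrations, isospin excitations and the center-of-mass (CM) motion all compete at order $M^{-3/2}$.

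Here we resolve that competition rigorously. The closest mathematical result is Deleporte's Melin-type formula for the lowest eigenvalue of a Toeplitz operator with a smooth scalar symbol [11]. We need, and prove, a version with Fermi statistics, isospin and Coulomb singularities.

Section II fixes the model. Section III states the results, treats the molecule of a single dot, and then turns to the double dot, its phase diagram and large $N$. Section IV relates the results to earlier work and lists the conclusions.

## II. The Hamiltonian

We use the model of Ref. [3]. Lengths are measured in units of $\sqrt2\,l_B$ and energies in units of $e^2/(\sqrt2\,\epsilon l_B)$, and we put $D=(d/l_B)^2$.

An LLL state of angular momentum $M$ is a homogeneous polynomial $F(z_1,\dots,z_N)$ of degree $M$ with values in the spin and isospin space. It is antisymmetric under particle exchange, and its norm is taken with the weight $e^{-|z|^2}$. The interaction (Coulomb plus tunneling) energy is the expectation value of

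$$H=\sum_{i<j}\Big[|z_i-z_j|^2+\tfrac D4(1-\tau_i\tau_j)\Big]^{-1/2}+\Delta_t(N_A-n_0). \tag{2}$$

Here $\tau_i=\tau_i^z=\pm1$ labels the dot, and $N_A=(N-X)/2$, with $X=\sum_i\tau_i^x$, counts the electrons in the antisymmetric state.

We fix the spin component $S$ along the field and the parity of $N_A$, and call the resulting spin and isospin space $\mathcal K$. The constant $n_0$ is $0$ for *even* parity and $1$ for *odd* parity. Even parity is the sector in which Ref. [3] found plateaux. The remaining terms of the full Hamiltonian are constant at given $M$ and $S$.

Let $E(M)$ be the lowest interaction energy. Let $E_{\rm rel}(M)$ be the lowest among translation invariant polynomials, or $+\infty$ if there are none. Expanding in powers of $\sum_i z_i$ gives

$$E(M)=\min_{M'\le M}E_{\rm rel}(M'). \tag{3}$$

A single QD is recovered for $d=0$, even parity and large $\Delta_t$.

## III. Incompressible states in the LLL

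As in Ref. [3], $M$ is called *incompressible* if $E(M+1)=E(M)$ at the given spin and parity.

**Theorem 1.** *Fix $N\ge3$ and $d\ge0$. There is a constant $C_0(N,d)$ such that the following statements hold for all $M\ge C_0$ and all $\Delta_t\ge0$.*

*(a) If $|S|<N/2$, then $M$ is not incompressible.*

*(b) Let $N=3,4,5$, with $|S|=N/2$ and even parity. Every incompressible $M$ satisfies $M\equiv M_0\pmod N$. All such $M$ are incompressible if $\Delta_t\ge C_0M^{-3/2}$.*

*(c) Let $N=6,7$, with $|S|=N/2$, even parity and $\Delta_t\ge C_0M^{-3/2}$. Then $M$ is incompressible if and only if $M\equiv M_0\pmod{N-1}$.*

*(d) If $N\ge40000$, then $M$ is not incompressible for any spin or parity.*

**Theorem 2.** *Fix $d$ and $0<\delta<1$, and let $|S|=N/2$. In ordinary units, put*

$$\Delta_\pm=\frac{e^2}{\sqrt2\,\epsilon l_B}\;\frac{d^2\pm3l_B^2}{d^2\pm4l_B^2}\;M^{-3/2}. \tag{4}$$

*The following statements hold for all sufficiently large $M$.*

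*(a) For $N=3$ and even parity, $M\equiv0\pmod3$ is incompressible if $\Delta_t\ge(1+\delta)\Delta_+$. It is not incompressible if $\Delta_t\le(1-\delta)\Delta_+$.*

*(b) For $N=3$ and odd parity, only $M\equiv2\pmod3$ can be incompressible. If $d<2l_B$, it never is. If $d>2l_B$, it is incompressible for $\Delta_t\ge(1+\delta)\Delta_-$ and is not for $\Delta_t\le(1-\delta)\Delta_-$.*

*(c) For $N=4$, even parity and $d\ge1.82\,l_B$, every $M\equiv2\pmod4$ is incompressible for all $\Delta_t\ge0$. For $N=4$, odd parity, $\Delta_t=0$ and $d\ge2.05\,l_B$, every $M\equiv0\pmod4$ is incompressible.*

### A. Single QD: the classical molecule and its vibrations

Let $L=\{z\in\mathbb C^N:\sum_i z_i=0\}$, and let $\mathbb P$ be its projective space with the Fubini–Study metric. Scalar products are antilinear in the first argument, and $r_{ij}$ denotes the distance between particles $i$ and $j$. On $\mathbb P$ define

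$$U(z)=|z|\sum_{i<j}r_{ij}^{-1},\qquad U_0=\min U,\qquad \Phi=2(U/U_0-1).$$

The set $\mathcal Z$ of minimizers is compact and free of collisions.

For a unit vector $p$ representing a minimizer, let $T_p=L\cap p^\perp$. For $w\in T_p$, Taylor expansion gives $\Phi(p+w)=Q_p(w)+O(|w|^3)$, where

$$Q_p(w)=|w|^2+\frac1a\sum_{i<j}\frac1{r_{ij}}\Big(\tfrac14|\rho_{ij}|^2+\tfrac34\operatorname{Re}\rho_{ij}^2\Big), \tag{5}$$

$$\rho_{ij}=\frac{w_i-w_j}{p_i-p_j},\qquad a=\frac1{2|p|^2}\sum_{i<j}\frac1{r_{ij}}.$$

This expression is unchanged when $p$ is dilated. The form $Q_p$ is nonnegative. We do not assume that it is definite.

The permutations $g$ with $gp=\xi(g)p$ for some phase $\xi(g)$ form a cyclic group $G_p$. Its order $q$ is the order of rotational symmetry of the molecule, so it divides $N$ or $N-1$. Counting cycles gives $\operatorname{sgn}g=\xi(g)^{M_0}$. The group acts on $T_p$ by $g\cdot w=\xi(g)^{-1}gw$. This action preserves $Q_p$ and is faithful for $N\ge3$.

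Let $g_0$ be the generator with $\xi(g_0)=\zeta=e^{2\pi i/q}$. A function on $T_p$ has *charge* $\kappa$ (mod $q$) if $f(g_0\cdot w)=\zeta^{-\kappa}f(w)$. Using the weight $e^{-|w|^2}$, define

$$\nu_p(\kappa)=\inf\big\{\langle f,Q_pf\rangle:\ f\text{ a holomorphic polynomial of charge }\kappa,\ \|f\|=1\big\}.$$

We shall use the magnetic translations

$$(\mathcal T_vf)(w)=e^{\langle v,w\rangle-|v|^2/2}f(w-v),$$

which are unitary and commute with $\bar\partial$.

For $N=3$, the minimizer is the equilateral triangle, by convexity and $\sum r_{ij}^2=3|z|^2$. For $4\le N\le7$ we use a published computer-assisted result. The critical points of $U$ are the planar central configurations of $N$ equal masses, and these have been completely listed, with their potential values [12,13]. *Up to similarity and relabeling, the lowest value belongs only to the square for $N=4$, the regular pentagon for $N=5$, the centered regular pentagon for $N=6$, and the centered regular hexagon for $N=7$.*

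For these molecules, place the ring at $\zeta^j$, and let $\iota=1$ or $0$ according as the center is occupied or empty. Put

$$\Sigma_m=\sum_{l=1}^{q-1}\frac{\sin^2(\pi ml/q)}{\sin^3(\pi l/q)},\qquad \Sigma=\Sigma_1+4\iota=8a.$$

Expand the ring displacements as $w_j=q^{-1/2}\sum_\kappa\hat w_\kappa\zeta^{(1-\kappa)j}$, so that $\hat w_\kappa$ has charge $\kappa$. Substitute in (5) and use $\sin(1+\kappa)\theta\,\sin(1-\kappa)\theta=\sin^2\theta-\sin^2\kappa\theta$. The result is

$$Q_p=\sum_\kappa\big[A_\kappa|\hat w_\kappa|^2+B_\kappa\operatorname{Re}(\hat w_\kappa\hat w_{-\kappa})\big],$$

$$A_\kappa=1+\frac{\Sigma_{\kappa-1}+4\iota}{2\Sigma},\qquad B_\kappa=\frac{3(\Sigma-\Sigma_\kappa)}{2\Sigma}.$$

The coordinate $\kappa=0$ is absent from $T_p$, and so is $\kappa=1$ when $\iota=0$. When $\iota=1$, the central particle is displaced by $-\sqrt q\,\hat w_1$. We then replace $\hat w_1$ by the normalized coordinate $\sqrt N\hat w_1$, and the corresponding coefficients are instead $A_1=1+2N/\Sigma$ and $B_{\pm1}=6\sqrt N/\Sigma$.

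A Bogoliubov transformation in each pair $\pm\kappa$ gives a vacuum of charge zero and oscillators of charge $\kappa$, with energies

$$\omega_\kappa=\tfrac12(A_\kappa-A_{-\kappa})+\sqrt{\tfrac14(A_\kappa+A_{-\kappa})^2-B_\kappa^2}. \tag{6}$$

Since $\Sigma_m=\Sigma_{q-m}$, the required sums are:

- for $q=3$, $\Sigma_1=4/\sqrt3$;
- for $q=4$, $\Sigma_1=1+2\sqrt2$ and $\Sigma_2=4\sqrt2$;
- for $q=5$, $\Sigma_1=4\cot(\pi/5)$ and $\Sigma_2=(4-\sqrt5)\Sigma_1$;
- for $q=6$, $\Sigma_1=5+4/\sqrt3$, $\Sigma_2=\Sigma_1+7$ and $\Sigma_3=17$.

Equation (6) then gives the following rounded values.

| $N$ | $q$ | $\omega_1$ | $\omega_2$ | $\omega_3$ | $\omega_4$ | $\omega_5$ |
|---|---|---|---|---|---|---|
| 3 | 3 | – | 1.500 | | | |
| 4 | 4 | – | 1.318 | 1.739 | | |
| 5 | 5 | – | 1.053 | 1.435 | 1.882 | |
| 6 | 5 | 1.526 | 1.500 | 1.721 | 0.985 | |
| 7 | 6 | 1.672 | 1.453 | 1.645 | 1.882 | 1.244 |

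### B. DQD at large angular momentum

In this subsection $N\ge3$ is arbitrary. Define

$$b_M=\frac{\Gamma(M+N-3/2)}{\Gamma(M+N-1)},\qquad \eta_M=\tfrac12U_0M^{-3/2}.$$

To each molecule $p$ we attach an Ising Hamiltonian in a transverse field, acting on $\mathcal K$:

$$h_p(t)=t(N_A-n_0)+\sum_{i<j}J_{ij}(\tau_i\tau_j-1),\qquad J_{ij}=\frac{D}{8a\,r_{ij}^3}. \tag{7}$$

For $t=\infty$ this means the compression of the Ising term to the subspace $N_A=n_0$.

Let $\pi(g)$ permute the spins and isospins. Let $\varepsilon_k$ be the lowest level of $h_p(t)$ with $\pi(g_0)=\zeta^k$, or $+\infty$ if there is none. Put

$$\mu_p(M,t)=\min_k\big[\varepsilon_k+\nu_p(M-M_0-k)\big],\qquad c(M,t)=\inf_{p\in\mathcal Z}\mu_p(M,t). \tag{8}$$

Equivalently, $\mu_p$ is the infimum of the Rayleigh quotient of $Q_p+h_p$ over $\mathcal K$-valued polynomials satisfying

$$f(g\cdot w)=\xi(g)^{M_0-M}\pi(g)f(w),\qquad g\in G_p. \tag{9}$$

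The function $c$ is finite and periodic in $M$ with period $N(N-1)$.

**Proposition 3.** *Let $M\to\infty$ within one residue class modulo $N(N-1)$, with $t_M=\Delta_t/\eta_M\to t\in[0,\infty]$. Then*

$$E_{\rm rel}(M)=U_0b_M+\eta_M\,[c(M,t)+o(1)].$$

*Proof.* For a homogeneous polynomial on $L$, the variable $|z|^2$ is independent of the direction $x\in\mathbb P$. It has a Gamma distribution with mean $M+N-1$, and the mean of $1/|z|$ is $b_M$. Averaging over $|z|$ turns $(H-U_0b_M)/\eta_M$ into a matrix function $\mathcal H_M(x)$ on $\mathbb P$. Uniformly away from collisions,

$$\mathcal H_M(x)=(M+O(1))\,\Phi(x)+h_x(t_M)+O(1/M), \tag{10}$$

where $h_x$ is (7) at the unit vector $x$, with $a=U_0/2$.

If some $r_{ij}(x)\le1/(4U_0)$, Jensen's inequality bounds the averaged Coulomb term below by $3U_0M^{-1/2}$ for large $M$. Hence, everywhere on $\mathbb P$,

$$\mathcal H_M\ge\tfrac12M\min(\Phi,1)-C. \tag{11}$$

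The averaged Coulomb term is also at most $b_MU$, which is integrable.

In the chart $p+w/\sqrt M$, a state is represented by $F(p+w/\sqrt M)$, with weight proportional to $(1+|w|^2/M)^{-(M+N-1)}$. This weight tends to $e^{-|w|^2}$. By homogeneity, antisymmetry under $G_p$ becomes exactly (9).

*Upper bound.* Take a polynomial $f$ obeying (9), with values in the subspace $N_A=n_0$ if $t=\infty$. Let $z_\perp$ be the projection of $z$ on $T_p$. For $M\ge\deg f$, the function

$$F_p(z)=\langle p,z\rangle^M f\big(\sqrt M\,z_\perp/\langle p,z\rangle\big)$$

is a homogeneous polynomial. On the unit sphere it is exponentially small outside any fixed neighborhood of the point $p\in\mathbb P$.

Antisymmetrize it over the cosets of $G_p$. The different terms concentrate at different points, so the cross terms are exponentially small. By (10) and dominated convergence, the Rayleigh quotient of $\mathcal H_M$ tends to that of $Q_p+h_p$ in $f$. This proves the upper bound.

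*Lower bound.* Let $F$ be a lowest state and $\lambda_M$ its scaled energy. The $\lambda_M$ are bounded. We may assume that they converge to their lower limit $\lambda$, and we pass to further subsequences freely. Fix a large $R$. Constants $C$ below are independent of $R$ and $M$, whereas $O(\cdot)$ may depend on $R$.

*Step 1: localization.* For $y\in\mathbb P$, take the permutation invariant cutoff

$$\big(1-\sqrt M\operatorname{dist}(x,S_Ny)/R\big)_+ .$$

Divide it by its $L^2(dy)$ norm to obtain $\chi_y(x)$. Comparing volumes of balls gives

$$\int\chi_y^2\,dy=1,\qquad \int|\nabla_x\chi_y|^2dy\le CM/R^2.$$

Averaging over $y$ shows that some $y=y_M$ satisfies

$$\int_{\mathbb P}\chi_y^2\langle F,\mathcal H_MF\rangle+\frac RM\int_{\mathbb P}|\nabla\chi_y|^2|F|^2\le\Big(\lambda_M+\frac CR\Big)\int_{\mathbb P}\chi_y^2|F|^2. \tag{12}$$

By (11), $\Phi=O(1/M)$ at some point within $R/\sqrt M$ of $y_M$. We may therefore assume $y_M\to p\in\mathcal Z$. Near $p$ the function $\Phi$ is smooth and nonnegative, so $|\nabla\Phi|^2\le C\Phi$. It follows that

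$$\Phi=O(M^{-1}),\qquad\nabla\Phi=O(M^{-1/2}) \tag{13}$$

at all points within $O(M^{-1/2})$ of the orbit of $y_M$.

*Step 2: rescaling.* We may assume that, for each permutation $g$, the quantity $\sqrt M\operatorname{dist}(gy_M,y_M)$ is either bounded or tends to infinity. The $g$ for which it is bounded form a subgroup $G'\subset G_p$. The support of $\chi_y$ splits into disjoint equivalent pieces, one for each coset of $G'$. Thus (12) also holds for the piece containing $y_M$.

Average the points of $G'y_M$ in the linear chart at $p$. This gives a $G'$-fixed point $p_M$ within $O(M^{-1/2})$ of $y_M$. Choose unitary maps $\mathcal U_M\to1$ that send $p$ to $p_M$ and act only in the span of these two vectors. They commute with $G'$, since $G'$ acts on that span by scalars.

In the chart $\mathcal U_M(p+w/\sqrt M)$, the normalized piece of $\chi_yF$ is a function $\psi_M$ supported in a fixed ball. It obeys (9) for $g\in G'$. Since $F$ is holomorphic, the gradient term in (12) controls $R\|\bar\partial\psi_M\|^2$. The $\psi_M$ are therefore bounded in $H^1$, and a subsequence converges weakly in $H^1$ and strongly in $L^2$ to a unit vector $\psi$. If $t=\infty$, its values lie in the subspace $N_A=n_0$.

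By (13), $M\Phi$ converges locally uniformly, along a subsequence, to a nonnegative $G'$-invariant polynomial of degree at most two, with quadratic part $Q_p$. Such a polynomial attains its minimum at a $G'$-fixed point $w_0$, and is at least $Q_p(w-w_0)$. After a magnetic translation by $-w_0$, we obtain

$$\langle\psi,(Q_p+h_p)\psi\rangle+R\|\bar\partial\psi\|^2\le\lambda+C/R. \tag{14}$$

*Step 3: projection.* Let $\Pi$ project onto entire functions. The gap between Landau levels gives $\|(1-\Pi)\phi\|\le\|\bar\partial\phi\|$.

Put $f=\Pi\psi$. This is an entire function of exponential type, and it obeys (9) for $G'$. Since $h_p\ge-C$, Eq. (14) gives $\|\psi-f\|^2\le C/R$ and $\langle\psi,Q_p\psi\rangle\le C$. The same gap inequality gives

$$\|(1-\Pi)Q_pf\|\le\|(\bar\partial Q_p)f\|\le C\langle f,Q_pf\rangle^{1/2}.$$

Consequently

$$\langle\psi,Q_p\psi\rangle\ge\langle f,Q_pf\rangle-CR^{-1/2}\langle f,Q_pf\rangle^{1/2},$$

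and in particular $\langle f,Q_pf\rangle\le C$. The constant matrix $h_p$ commutes with $\Pi$, so $\langle\psi,h_p\psi\rangle\ge\langle f,h_pf\rangle-C/R$. The Rayleigh quotient of $f$ is thus at most $\lambda+CR^{-1/2}$.

*Step 4: restoring the symmetry.* Let $g\in G_p\setminus G'$. In the linear chart at $p$, let $v_g$ be a limit of the unit vectors along $g\cdot y_M-y_M$. The two points are separated by much more than $M^{-1/2}$, while their gradients obey (13). Hence $v_g\in\ker Q_p$. Moreover, $v_g$ lies in the range of $g-1$, so $g$ does not fix it.

A finite union of proper subspaces cannot cover $\ker Q_p$. Some $v\in\ker Q_p$ therefore has stabilizer $G''\subset G'$. For real $s$, the function $\mathcal T_{sv}f$ has the same Rayleigh quotient as $f$ and obeys (9) for $G''$.

Summing its images over $G_p/G''$ produces a function obeying (9) for all of $G_p$. The cross terms vanish as $s\to\infty$, by Gaussian decay. Taylor truncation preserves (9) and approximates the quotient. We conclude that

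$$c(M,t)\le\mu_p(M,t)\le\lambda+CR^{-1/2}.$$

Letting $R\to\infty$ completes the proof. ∎

We now derive the plateau criterion. Since $[0,\infty]$ is compact, Proposition 3 gives $|E_{\rm rel}(M)-U_0b_M|\le C\eta_M$ for large $M$, uniformly in $\Delta_t$. Also $U_0(b_M-b_{M+1})=\eta_M(1+o(1))$.

It follows that $E_{\rm rel}(M')>E_{\rm rel}(M)$ whenever $M'$ is large and $M-M'$ exceeds a fixed constant. The finitely many small $M'$ have energies bounded below by a positive constant. So only bounded values of $M-M'$ matter in (3), and

$$\frac{E_{\rm rel}(M+1)-E(M)}{\eta_M}\longrightarrow\Theta=c(M+1,t)-\min_{j\ge1}\big[c(M+1-j,t)+j\big]. \tag{15}$$

By (3), **$M$ is eventually incompressible if $\Theta>0$, and eventually not incompressible if $\Theta<0$.** The plateau obtained in the first case is exact.

Any unbounded sequence of counterexamples to Theorem 1 or 2 would have a subsequence to which (15) applies. It therefore suffices to determine the sign of $\Theta$ for the relevant $t\in[0,\infty]$. For statements that assume $\Delta_t\ge C_0M^{-3/2}$, only $t=\infty$ is needed.

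*Proof of Theorem 1(a).* If $q>1$, place the reversed spins so that they meet one $q$-point orbit in a nonempty proper arc. This is possible because their number lies between $1$ and $N-1$. The pattern has trivial stabilizer, so the spin space contains every character of $G_p$. Since $h_p$ does not act on spin, all $\varepsilon_k$ are equal.

Thus $\mu_p$ is independent of $M$, as it trivially is for $q=1$. Hence $\Theta=-1$. ∎

### C. DQD: phase diagram $\Delta_t/d$ for few electrons

Let $|S|=N/2$, $N\le7$ and $k\equiv M-M_0\pmod q$. In (15), the integer $j$ counts CM quanta, each of charge $1$ and energy $1$. Thus $\Theta$ compares the lowest energies at total charge $k+1$ without and with a CM quantum.

If $\Theta\ge0$, some lowest state contains a CM quantum. It can contain no second quantum of any kind. Indeed, by the table two such quanta cost at least $1.98$, whereas every charge can be supplied by at most one quantum at a cost below $1.9$. The lowest energy is therefore $\varepsilon_k+1$, apart from the zero-point energy. Comparing with other states gives

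$$\Theta\ge0\ \Longrightarrow\ \varepsilon_k<\infty\ \text{ and }\ \varepsilon_k+1\le\varepsilon_{k+1}, \tag{16}$$

$$\Theta\ge0\ \Longrightarrow\ \varepsilon_k+1\le\varepsilon_0+\omega_{k+1}\qquad(k\not\equiv0,-1). \tag{17}$$

For $N\le5$ every vibration costs more than $1$, so conversely

$$\varepsilon_k=\min_l\varepsilon_l\ \text{ and }\ \varepsilon_{k+1}>\varepsilon_k+1\ \Longrightarrow\ \Theta>0. \tag{18}$$

*Strong tunneling.* For even parity and $t=\infty$, only $\varepsilon_0$ is finite. Hence $\Theta<0$ for $k\ne0$. For $k=0$, a set of vibrations of total charge $1$ is either a single quantum $\omega_1>1.5$ or contains at least two quanta. It costs more than $1$, so $\Theta>0$. This proves Theorem 1(c), and Theorem 1(b) at $t=\infty$.

For finite $t$ we drop additive constants from (7). Complex conjugation gives $\varepsilon_k=\varepsilon_{-k}$. For $N=4,5$, the nearest and next-nearest couplings are denoted by $J_1\ge J_2$.

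*Three electrons.* Here $h=tN_A+J\sum\tau_i\tau_j$ with $J=D/12$. In the symmetric/antisymmetric basis, $\tau_i\tau_j$ flips both isospins.

For even parity, $\varepsilon_{\pm1}=2t-J$, and the $k=0$ block is

$$\begin{pmatrix}0&\sqrt3J\\ \sqrt3J&2t+2J\end{pmatrix}.$$

Hence

$$\varepsilon_{\pm1}-\varepsilon_0=t-2J+\sqrt{(t+J)^2+3J^2}\ \ge0.$$

Condition (16) excludes $k=1,2$. The difference increases with $t$ and equals $1$ at

$$t_+=\frac{1+4J}{2+6J}=\frac23\,\frac{D+3}{D+4}.$$

For odd parity, $\varepsilon_{\pm1}=t-J$. The $k=0$ block has diagonal entries $t+2J$ and $3t$, and off-diagonal entry $\sqrt3J$. Hence

$$\varepsilon_0-\varepsilon_{\pm1}=t+2J-\sqrt{(t-J)^2+3J^2}.$$

This increases from $0$ at $t=0$ to $3J$ at $t=\infty$. Only $k=2$ can satisfy (16), and it cannot if $D<4$. For $D>4$, the difference crosses $1$ at

$$t_-=\frac{4J-1}{6J-2}=\frac23\,\frac{D-3}{D-4}.$$

Since $U_0=3$, the products $t_\pm\eta_M$ are the thresholds (4). Equations (16) and (18) now prove Theorem 2(a,b), and Theorem 1(b) for $N=3$.

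*Four electrons.* Take $h=-tX/2+\sum J_{ij}\tau_i\tau_j$, with

$$J_1=2\sqrt2J_2,\qquad J_2=\frac{D}{8(1+2\sqrt2)}.$$

In the basis of dot labels, parity is the operation that flips all labels. The patterns, their Ising energies and their charges are as follows.

| Pattern | Ising energy | $k$, even parity | $k$, odd parity |
|---|---|---|---|
| $++++$ | $4J_1+2J_2$ | $0$ | $0$ |
| $+++-$ | $0$ | all | all |
| $++--$ | $-2J_2$ | $0,2$ | $1,3$ |
| $+-+-$ | $2J_2-4J_1$ | $0$ | $2$ |

For even parity and $k\ne0$, necessarily $N_A=2$, so $X=0$. For every $t$ we therefore have

$$\varepsilon_{\pm1}=0,\qquad\varepsilon_2=-2J_2,\qquad\varepsilon_0\le2J_2-4J_1.$$

Condition (16) excludes $k=1,3$. For $k=2$ it requires $2J_2\ge1$. But then $\varepsilon_2-\varepsilon_0\ge4(J_1-J_2)>1$, which contradicts (17). This proves Theorem 1(b) for $N=4$.

For $k=0$, criterion (18) applies for all $t$ as soon as $4J_1-2J_2>1$, that is,

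$$D>\frac{4(2\sqrt2+1)}{4\sqrt2-1}=3.288\ldots$$

For odd parity and $t=0$, it applies to $k=2$ as soon as $4(J_1-J_2)>1$, that is,

$$D>\frac{2(2\sqrt2+1)}{2\sqrt2-1}=4.187\ldots$$

This proves Theorem 2(c).

*Five electrons, even parity.* Each sector $k\ne0$ has dimension three. It is spanned by the Fourier sums of the patterns $++-+-$, $+++--$ and $++++-$. Relative to the first, their Ising energies are $0$, $4(J_1-J_2)$ and $4J_1$. Flipping one label shows that the diagonal entries of $X$ are $2\cos(2\pi k/5)$, $2\cos(4\pi k/5)$ and $0$.

In such a sector $N_A$ has eigenvalues $2,2,4$. Hence $X=1-4|n\rangle\langle n|$ for a unit vector $n$, with

$$4|n_1|^2=1-2\cos\tfrac{2\pi k}5,\qquad4|n_2|^2=1-2\cos\tfrac{4\pi k}5,\qquad4|n_3|^2=1.$$

So $\varepsilon_k=-t/2+y_k$ with $0\le y_k\le2t$. For $t,d>0$, the number $y_k$ is the root in $(0,4J_1-4J_2)$ of

$$\frac{|n_1|^2}{y}=\frac1{2t}+\frac{|n_2|^2}{4(J_1-J_2)-y}+\frac{|n_3|^2}{4J_1-y}.$$

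Passing from $k=1$ to $k=2$ increases $|n_1|$ and decreases $|n_2|$. Thus $y_2\ge y_1$, and by continuity this also holds if $t$ or $d$ vanishes. The first pattern, used as a trial state with $k=0$, gives $\varepsilon_0\le-t$. Therefore

$$0\le\varepsilon_2-\varepsilon_1\le2t\le4(\varepsilon_1-\varepsilon_0).$$

Condition (16) excludes $k=2,3,4$. For $k=1$ it forces $\varepsilon_1-\varepsilon_0\ge1/4$, whereas (17) requires $\varepsilon_1-\varepsilon_0\le\omega_2-1<0.1$. This completes the proof of Theorem 1(b). ∎

### D. DQD with many electrons

For large $N$ the classical minimizers are not known. We show that any of them can take up one unit of charge more cheaply than the CM can. The trial mode is modeled on the acoustic edge modes of a charged fluid [14].

**Lemma 4.** *If $N\ge40000$, then for all $p\in\mathcal Z$ and all $\kappa$,*

$$\nu_p(\kappa+1)\le\nu_p(\kappa)+1-\frac1{144N}.$$

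By (8), the same bound then holds for $c(M+1,t)-c(M,t)$. Hence $\Theta\le-1/(144N)$ for every $M$ and $t$, and Theorem 1(d) follows.

*Proof.* There is nothing to prove if $q=1$, so let $q\ge2$. Dilate $p$ to a configuration $x$ with $\sum_is_i=N$, where $s_i=|x_i|^2$. Put $m=N^{-1}\sum_is_i^2$. Then $\sum_{i<j}1/r_{ij}=2aN$. Optimizing over translations and dilations shows that $x$ is a global minimizer on $\mathbb C^N$ of

$$W(z)=a\sum_i|z_i|^2+\sum_{i<j}|z_i-z_j|^{-1}.$$

*Step 1: a variational bound.* We use Thouless's principle for harmonic excitations [15]. Define

$$u_i=-3(s_i-1),\qquad v_i=x_i^2-N^{-1}\sum_jx_j^2.$$

Both vectors have zero sum. They are eigenvectors of the permutation $g_0$ with eigenvalues $1$ and $\zeta^2$, both different from $\zeta$. Hence they lie in $T_p$. The operator $\ell=\langle u,w\rangle-\partial_v$ raises the charge by one.

Let $\hat Q=\Pi Q_p\Pi$. The generator $K_y=\langle y,w\rangle-\partial_y$ of magnetic translations satisfies $[K_y^\dagger,[\hat Q,K_y]]=2Q_p(y)$, and $2\ell=K_{u+v}+iK_{i(u-v)}$. The mixed double commutators cancel by the Jacobi identity, so

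$$\mathcal B:=[\ell^\dagger,\ell]=|u|^2-|v|^2,$$

$$\mathcal A:=[\ell^\dagger,[\hat Q,\ell]]=\tfrac12\big[Q_p(u+v)+Q_p(i(u-v))\big]\ge0.$$

Suppose first that $Q_p$ is definite. Then $\hat Q$ is a sum of oscillators whose creation operators can be chosen with definite charges. Expand $\ell$ in creation operators, with coefficients $\alpha_j$, and annihilation operators, with coefficients $\beta_j$. Then

$$\mathcal B=\sum_j(|\alpha_j|^2-|\beta_j|^2),\qquad\mathcal A=\sum_j\omega_j(|\alpha_j|^2+|\beta_j|^2).$$

Only creation operators of charge $1$ occur. If $\mathcal B>0$, one of them has energy at most $\mathcal A/\mathcal B$. Applying it to the lowest state of charge $\kappa$ gives

$$\nu_p(\kappa+1)\le\nu_p(\kappa)+\mathcal A/\mathcal B. \tag{19}$$

For semidefinite $Q_p$, add a small positive multiple of $|w|^2$ and let it decrease to zero. The infima converge, so (19) still holds.

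Since $\mathcal B\le|u|^2\le9N^2$, it remains to prove $\mathcal B-\mathcal A\ge N/16$.

*Step 2: a virial identity.* For a function of pairs, write $[f]=(aN)^{-1}\sum_{i<j}f_{ij}/r_{ij}$. Let $y=(x_i+x_j)/2$, and let $y_\parallel$ be its component along $x_i-x_j$, so that $s_i-s_j=2r_{ij}y_\parallel$.

The ratios $\rho_{ij}$ in (5) are $-6r_{ij}y_\parallel/(x_i-x_j)$ for $u$ and $2y$ for $v$. Substitution, with $|v|^2\le Nm$, gives

$$(\mathcal A-\mathcal B)/N\le2m+[|y|^2]-9[y_\parallel^2].$$

Put $Y=[(s_i+s_j)/2]=[|y|^2]+\tfrac14[r^2]$. Stationarity of $W$ under the displacement $s_ix_i$ gives

$$2m=Y+2[y_\parallel^2].$$

The numbers $\Lambda_i=s_i+a^{-1}\sum_{j\ne i}r_{ij}^{-1}$ have mean $5$. Let $\Lambda\ge5$ be their maximum. Then $2Y=N^{-1}\sum_is_i\Lambda_i-m\le\Lambda-m$. Combining these relations,

$$4(\mathcal B-\mathcal A)/N\ \ge\ 28m-22Y+[r^2]\ \ge\ 39m-11\Lambda+[r^2]. \tag{20}$$

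*Step 3: two comparison charges.* Let $\varrho^2=5/2$, and for a point $z$ of the plane put $\sigma=|z|^2/\varrho^2$. On the disk $\sigma<1$, consider the probability densities

$$f_1=\frac3{2\pi\varrho^2}\sqrt{1-\sigma},\qquad f_2=\frac5{8\pi\varrho^2}\frac{(2-3\sigma)^2}{\sqrt{1-\sigma}}.$$

Their second moments are $1$ and $25/21$. In units of $\varrho$, their projections on a line are

$$\tfrac34(1-\xi^2)\qquad\text{and}\qquad\tfrac5{64}(11-30\xi^2+27\xi^4),\qquad|\xi|<1.$$

For $|\xi|>1$ the first polynomial is negative and the second is positive.

The Coulomb potential is the angular integral of the projections, because $1/|z|=\int_0^\pi\delta(\operatorname{Re}(e^{-i\theta}z))\,d\theta$. The potentials of $f_1$ and $f_2$ therefore satisfy

$$\phi_1\ge\frac{3\pi}{4\varrho}\Big(1-\frac\sigma2\Big),\qquad\phi_2\le\frac{5\pi}{64\varrho}\Big(11-15\sigma+\frac{81}8\sigma^2\Big) \tag{21}$$

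on the whole plane, with equality on the disk.

Define $\vartheta$ by $a=3\pi N\vartheta/(20\varrho)$. We bound it below by Onsager's method [16]. The kernel $\mathcal G(r)=\operatorname{erf}(r/b)/r$ is a mixture of Gaussians, hence positive definite. It satisfies

$$\mathcal G\le1/r,\qquad\mathcal G(0)=\frac2{\sqrt\pi\,b},\qquad\int(1/r-\mathcal G)\,d^2z=2\sqrt\pi\,b.$$

The $\mathcal G$-energy of $N^{-1}\sum_i\delta_{x_i}-f_1$ is nonnegative. By (21), $N^{-1}\sum_i\phi_1(x_i)\ge3\pi/(5\varrho)=\int\phi_1f_1$. Using also $f_1\le3/(2\pi\varrho^2)$, we find

$$\frac{3\pi\vartheta}{5\varrho}=\frac1{N^2}\sum_{i\ne j}\frac1{r_{ij}}\ge\frac{3\pi}{5\varrho}-\frac{6b}{\sqrt\pi\,\varrho^2}-\frac2{\sqrt\pi\,bN}.$$

The choice $b=\varrho/\sqrt{3N}$ gives

$$1-\vartheta\le\frac{20}{\sqrt{3\pi^3N}}<\frac{2.1}{\sqrt N}\le0.0105. \tag{22}$$

*Step 4: moving one electron.* Moving particle $i$ to a random position with density $f_2$ cannot lower $W$. Hence $\Lambda_i\le25/21+a^{-1}\sum_j\phi_2(x_j)$, and (21) gives

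$$\Lambda\le\frac{25}{21}+\frac1\vartheta\Big(\frac{125}{48}+\frac{27}{32}m\Big).$$

Equivalently,

$$m\ge\frac{10}7-\frac{2560}{567}(1-\vartheta)+\frac{32}{27}\vartheta(\Lambda-5).$$

Since $\Lambda\ge5$ and $39\cdot32\vartheta/27>11$, it follows that

$$39m-11\Lambda\ge\tfrac57-177\max(1-\vartheta,0).$$

If $\vartheta\ge1$, the right side of (20) is at least $5/7$. If $\vartheta<1$, the Cauchy–Schwarz inequality $\sum r_{ij}\sum r_{ij}^{-1}\ge\binom N2^2$ gives

$$[r^2]\ge\frac{(N-1)^2}{8a^2}=\frac{125(1-1/N)^2}{9\pi^2\vartheta^2}>1.4.$$

By (22), the right side of (20) then exceeds $0.714-1.859+1.4>1/4$. In both cases $\mathcal B-\mathcal A\ge N/16$. ∎

## IV. Discussion

Equations (8) and (15) account for features of both Ref. [3] and Ref. [4]. At fixed $\Delta_t>0$, the ratio $\Delta_t/\eta_M$ grows as $M^{3/2}$, so the single-dot sequence eventually takes over in the even sector. This agrees with the crossover of cusps found in Ref. [4]. It also agrees with the observation in Ref. [3] that, at weak tunneling, plateaux appear first at the larger values of $M$.

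On the other hand, additional sequences are not only a product of the cusp criterion. Theorem 2 gives exact plateaux outside the rule (1), in the odd sector, at distances of about two magnetic lengths.

Our conclusions are the following.

(i) For $N=3,4,5$ and even parity, no large magic value lies outside the rule (1), at any fixed distance and for any tunneling. For fixed $\Delta_t>0$, all large values allowed by the rule occur.

(ii) The rule fails for $N=6$, one of the sizes for which it was proposed, and for $N=7$. For even parity and fixed $\Delta_t>0$, the large magic values are exactly $M\equiv0\pmod5$ and $M\equiv3\pmod6$, respectively.

(iii) For $N\ge40000$ there is no infinite sequence of plateaux, in either a single or a double dot. The proof uses no assumption of crystalline order.

(iv) At large $M$, every IS is fully spin polarized, for every $N\ge3$. Full isospin polarization is not necessary, as the sequence $M\equiv2\pmod3$ for $N=3$ shows.

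(v) For three electrons the required tunneling is given asymptotically by Eq. (4). For four electrons none is required once $d\ge1.82\,l_B$.

These results have definite limits. They concern plateaux at fixed spin and parity, and they do not imply that cusps disappear. The constant $C_0(N,d)$ is not explicit, so the small-$M$ diagonalizations of Ref. [3] are neither replaced nor contradicted. Theorem 1(b,c) for $N\ge4$ and Theorem 2(c) use the classification in Refs. [12,13].

For $8\le N<40000$ we do not classify the fully spin polarized IS's. There, except in the borderline case $\Theta=0$, Eq. (15) reduces the problem to the classical minimizers, their vibrations and the finite Ising model (7).
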